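# The optimal overflow, and the field of meromorphic functions on a formal-analytic arithmetic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bost and Charles bound the degree $m$ of the field of meromorphic functions on a pseudoconcave formal-analytic arithmetic surface by means of an Archimedean invariant, the overflow. We replace the overflow by a smaller invariant $\mathrm{Ex}_m$, and prove that $\mathrm{Ex}_m$ is the least semicontinuous invariant for which their inequality stays true. For real-analytic boundaries, we also determine the exact range of their finiteness theorem: the field is finitely generated if and only if the normal bundle has non-negative Arakelov degree. As applications, we refine the holonomy bounds of Calegari, Dimitrov and Tang, and prove a sharp many-sheeted version of Pólya's theorem.

## Introduction

### 0.1. The degree bound of Bost and Charles

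**0.1.1.** Let $K$ be a number field and $\widetilde{\mathcal V}$ a smooth formal-analytic arithmetic surface over $\mathcal O_K$, as in [BC]. It is made of a formal curve $\widehat{\mathcal V}$ along a section $P$, glued to pointed compact Riemann surfaces with boundary $(V_\sigma,P_\sigma)$, for $\sigma:K\hookrightarrow\mathbb C$. Put
$$d:=\widehat{\deg}\,\overline N_P\widetilde{\mathcal V}.$$
Let $\alpha:\widetilde{\mathcal V}\dashrightarrow X$ be a non-constant meromorphic map to a normal projective arithmetic surface, with ramification index $e(\alpha)$ along $P$. The main result of [BC] (Theorems 8.1.2, 8.1.3 and 8.3.1) says that, when $d>0$, the degree $m$ of $\mathcal M(\widetilde{\mathcal V})$ over $K(X_K)$ is finite and satisfies
$$(m-e(\alpha))\,d\le \mathrm{Ex}(\widehat\alpha)+\sum_\sigma \mathrm{Ex}(\alpha_\sigma).\tag{0.1}$$

For series in $\mathbb Z[[x]]$ whose pull-backs by a holomorphic map $\varphi:(\overline{\mathbb D},0)\to(\mathbb C,0)$ are meromorphic, this becomes
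$$m\log|\varphi'(0)|\le I(\varphi_*\mu),\qquad I(\rho):=\iint\log|z-z'|\,d\rho(z)\,d\rho(z'),\tag{0.2}$$
where $\mu$ is the Haar measure of the unit circle.

**0.1.2.** Inequality (0.2) refines a bound of Calegari, Dimitrov and Tang [CDT1]. These authors later extended it to series with denominators, and sharpened it by using averages over several concentric circles [CDT2, §§7–8]. Theirs are the best earlier bounds known to us.

We address two questions. What is the best Archimedean term in (0.1)? For which values of $d$ does finiteness hold?

### 0.2. Main results

**0.2.1.** A compactly supported Green function $h$ on a pointed Riemann surface has a local self-intersection $[h]$, defined in §1.1. The overflow of $\varphi:(V,P)\to N$ is $[\varphi_*g]$, where $g$ is the equilibrium potential of $(V,P)$.

Call an *$m$-quotient* of $\varphi$ a factorization $\mathring V\xrightarrow{q}W\xrightarrow{p}N$ through a Riemann surface, with $q$ onto and $p$ at most $m$-to-one. We define
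$$\mathrm{Ex}_m(\varphi):=\sup_W\ \inf_h\ \big([p_*h]-m[h]\big)\in[-\infty,+\infty),$$
where $W$ runs over the $m$-quotients and $h$ over the compactly supported Green functions for $q(P)$ in $W$.

**Theorem A.** *Let $f:Y\to X$ be a morphism of degree $m$ between integral normal projective arithmetic surfaces over $\mathcal O_K$. Let $\beta:\widetilde{\mathcal V}\dashrightarrow Y$ be non-constant, and $\alpha=f\circ\beta$. Then*
$$(m\,e(\beta)-e(\alpha))\,d+m\,\mathrm{Ex}(\widehat\beta)\le\mathrm{Ex}(\widehat\alpha)+\sum_\sigma\mathrm{Ex}_m(\alpha_\sigma).$$
*In particular, (0.1) holds with $\mathrm{Ex}_m(\alpha_\sigma)$ in place of $\mathrm{Ex}(\alpha_\sigma)$.*

We always have $\mathrm{Ex}_m\le\mathrm{Ex}$. For a map étale at $P$, the inequality is strict unless the map is proper of degree at most $m$ onto its image. Proposition 1.2 proves this, and gives a closed formula for large $m$ when the boundary is real-analytic.

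**0.2.2.** Our central result is that the Archimedean term cannot be lowered again. Consider functions $E$, with values in $[-\infty,+\infty)$, of maps $\varphi:(V,P)\to(\mathbb P^1(\mathbb C),0)$ étale at $P$. We assume them invariant under isomorphisms of $(V,P)$ and under complex conjugation.

- $E$ is *semicontinuous* if $E(\varphi)\ge\limsup E(\varphi|_{V_j})$ whenever the subsurfaces $V_j$ exhaust the complement in $\mathring V$ of a finite set not containing $P$.
- $E$ *bounds the degree $m$* if $(m-1)d\le\sum_\sigma E(x_\sigma)$ for every number field $K$ and every pseudoconcave $\widetilde{\mathcal V}$ such that $\widehat{\mathcal V}=\mathrm{Spf}\,\mathcal O_K[[x]]$, $x\in\mathcal M(\widetilde{\mathcal V})$ and $[\mathcal M(\widetilde{\mathcal V}):K(x)]=m$.

**Theorem B.** *Let $m\ge2$. Among the semicontinuous functions $E\le\mathrm{Ex}$ that bound the degree $m$, there is a least one, and it is $\mathrm{Ex}_m$.*

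This theorem concerns bounds with one term for each place. It does not say that every degree allowed by Theorem A occurs on a given surface.

**0.2.3.** The next theorem answers the second question.

**Theorem C.** (1) *If $d=0$ and the curves $\partial V_\sigma$ are real-analytic, then $\mathcal M(\widetilde{\mathcal V})$ is finitely generated over $K$, of transcendence degree at most $1$.*

(2) *If $d<0$, some non-zero $a\in\mathcal O(\widetilde{\mathcal V})$ vanishes along $P$ and satisfies $|a|<1$ on every $V_\sigma$. The transcendence degree of $\mathcal M(\widetilde{\mathcal V})$ is $2^{\aleph_0}$.*

Part (2) was conjectured in [BC, §6.4.2], where it is proved for discs over $\mathbb Z$. Goodman [Go] obtained a conditional result for further surfaces over $\mathbb Z$. We do not know whether (1) holds for all $\mathcal C^\infty$ boundaries.

**0.2.4.** A probability measure $\rho$ on $\overline{\mathbb D}$ is a *Jensen measure* if $v(0)\le\int v\,d\rho$ for every $v$ subharmonic near $\overline{\mathbb D}$.

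**Theorem D.** *Let $\varphi$ be holomorphic near $\overline{\mathbb D}$, with $\varphi(0)=0\ne\varphi'(0)$. Let $f_1,\dots,f_m\in\mathbb Q[[x]]$ be holonomic and $\mathbb Q(x)$-linearly independent, with each $f_i\circ\varphi$ meromorphic near $\overline{\mathbb D}$. Let $b_j>0$ and $u_j\in\{0,\dots,m\}$, for $1\le j\le r$, be such that the $n$-th coefficient of $f_i$ has denominator dividing $\prod_{j:\,u_j<i}\mathrm{lcm}(1,\dots,\lfloor b_jn\rfloor)$. Put $\tau=\sum_j b_j(1-u_j^2/m^2)$. Then, for every Jensen measure $\rho$ with continuous logarithmic potential,*
$$m\big(\log|\varphi'(0)|+I(\rho)-\tau\big)\le I(\varphi_*\rho).$$

The case $\rho=\mu$ is the bound of [CDT2, Theorem 2.5.1], and averages over concentric circles correspond to rotation-invariant $\rho$ (§5.2). For $k\ge3$, the threshold in the next statement is out of reach of rotation-invariant measures (§5.3).

**Corollary E.** *Let $k\ge2$ and $y\in\mathcal O_K[[x]]$. Let $a_\sigma\in\mathbb C^\times$, with $a_{\bar\sigma}=\overline{a_\sigma}$, be such that $y^\sigma(a_\sigma(e^t-1))$ extends meromorphically to the strip $|\mathrm{Im}\,t|<(k-1)\pi$. If*
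$$\prod_\sigma|a_\sigma|^{1/[K:\mathbb Q]}>k^{-k/(k-1)},$$
*then $y$ is algebraic of degree less than $k$ over $K(x)$. For prime $k$, the constant is optimal.*

For $k=2$ this is Pólya's theorem for a slit plane, with the constant $1/4$.

### 0.3. Contents and sources

Section 1 studies $\mathrm{Ex}_m$. Section 2 proves Theorem A by the Hodge index argument of Nori [No] and [BC], applied to a larger supply of Green functions.

Section 3 proves Theorem B by constructing arithmetic coverings for which Theorem A is almost an equality. Lemma 3.3 adapts the "sieve" of homogenization theory. Lemma 3.4 is a Betti-map argument, as in [ACZ], based on Rauch's variational formula; its hyperelliptic case is familiar from the Pell–Abel equation.

Section 4 proves Theorem C. For part (2), we combine the rounding procedure of [BC] with functions of the type used by Widom [Wi]. Section 5 contains the applications. The test function of §5.3 is suggested by Nuttall's decomposition of a covering into sheets [Nu].

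### 0.4. Conventions and notation

We follow the notation of [BC] and the numbering of its arXiv version. Riemann surfaces are connected. A surface with boundary $V$ lies in a germ $V^+$, on which maps from $V$ are analytic. Preimages are counted with multiplicity. We write $H^1$ for the Sobolev space $L^2_1$, and
$$dd^c=\tfrac i\pi\partial\bar\partial,\qquad \|u\|^2=\langle u,u\rangle=\tfrac1{2\pi}\int|\nabla u|^2 .$$

We use two facts from [BC].

**(F1)** [§7.3.3] A non-constant $\beta:\widetilde{\mathcal V}\dashrightarrow Y$ defines an Arakelov divisor $\Gamma_{\beta*}(P,g)$ with Green functions $\beta_{\sigma*}g_\sigma$, compatibly with direct images. Its self-intersection is $e(\beta)d+\mathrm{Ex}(\widehat\beta)+\sum_\sigma\mathrm{Ex}(\beta_\sigma)$, and all these overflows are non-negative.

**(F2)** [proof of Theorem 3.5.10] For $f:Y\to X$ as in Theorem A, every Arakelov divisor $\overline B$ on $Y$ with $H^1$ Green functions satisfies $m\,\overline B^2\le(f_*\overline B)^2$.

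## 1. The invariant $\mathrm{Ex}_m$

### 1.1. Test functions

A *test function* for a point $R$ of a Riemann surface is a compactly supported Green function $h$ for $R$, of regularity $H^1$. Put $\omega(h)=dd^ch+\delta_R$, and let $y$ be a local coordinate vanishing at $R$. When $h$ has the regularity $\mathcal C^{\mathrm b\Delta}$ of [BC, Chapter 4], we set
$$[h]_y:=\lim_{\to R}(h+\log|y|)+\int h\,\omega(h).$$
Green's formula gives
$$[h+u]_y=[h]_y+2\int u\,\omega(h)-\|u\|^2,\qquad [h]_{\lambda y}=[h]_y+\log|\lambda|.\tag{1.1}$$
The first relation extends the definition to all test functions.

Given $\varphi:(V,P)\to N$ of ramification index $e$ at $P$, choose $z$ at $P$ with $g=-\log|z|+o(1)$. Choose $w$ at $\varphi(P)$ with $w\circ\varphi\sim z^e$, and normalize a coordinate on each quotient in the same way. Brackets without subscript refer to these coordinates. The definition of the overflow then reads $\mathrm{Ex}(\varphi)=[\varphi_*g]$.

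If $p$ is at most $m$-to-one, the functional $J(h)=[p_*h]-m[h]$ satisfies
$$J(h+u)=J(h)+2\int u\,\big(p^*\omega(p_*h)-m\,\omega(h)\big)+m\|u\|^2-\|p_*u\|^2.\tag{1.2}$$
It is convex, since $\|p_*u\|^2\le m\|u\|^2$ by the Cauchy–Schwarz inequality.

A test function is *positive* if it is $\mathcal C^{\mathrm b\Delta}$, with $h\ge0$ and $\omega(h)\ge0$.

**Lemma 1.1.** *Let $h$ be a positive test function for $P$, and let $q$ be holomorphic with $y\circ q\sim z^e$ at $P$. Then*
$$[q_*h]_y\ge e\lim_{\to P}(h+\log|z|)+\int h\,\omega(h).$$
*In particular $[q_*h]_y\ge[h]_z$ if $e=1$.*

*Proof.* In $\lim(q_*h+\log|y|)$, the $e$ preimages near $P$ contribute the first term, and the others contribute non-negatively. Moreover $\int q_*h\,\omega(q_*h)=\int q^*q_*h\,\omega(h)\ge\int h\,\omega(h)$. ∎

### 1.2. Comparison with the overflow

A quotient is determined by the curve $\{q(z)=q(z')\}$ in $\mathring V\times\mathring V$. This curve is a union of irreducible components of
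$$Z(\varphi):=\{\varphi(z)=\varphi(z')\}.$$

Let $\mu=\omega(g)$ be the harmonic measure. Define $u_0\in H^1_0(V)$ and a bounded operator $T$ on $H^1_0(V)$ by
$$\langle u_0,v\rangle=\int\varphi_*v\ d\varphi_*\mu,\qquad\langle Tu,v\rangle=\langle\varphi_*u,\varphi_*v\rangle .$$
Then, for $u\in H^1_0(V)$,
$$[g+u]=-\|u\|^2,\qquad[\varphi_*(g+u)]=\mathrm{Ex}(\varphi)+2\langle u_0,u\rangle-\langle Tu,u\rangle.\tag{1.3}$$

**Proposition 1.2.** *We have $\mathrm{Ex}_m(\varphi)\le\mathrm{Ex}(\varphi)$. If $\varphi$ is étale at $P$, the following also hold.*

1. *$\mathrm{Ex}_m(\varphi)\le[\varphi_*h]-m[h]$ for every positive test function $h$ on $V^+$ supported in $V$.*
2. *$\mathrm{Ex}_m(\varphi)=\mathrm{Ex}(\varphi)$ if and only if $\varphi:\mathring V\to\varphi(\mathring V)$ is proper of degree at most $m$.*
3. *If $\partial V$ is real-analytic and $m$ is large, then $\mathrm{Ex}_m(\varphi)=\mathrm{Ex}(\varphi)-\langle u_0,(m-T)^{-1}u_0\rangle$.*

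*Proof.* For $h$ as in (1) and $t>0$, the function $h_t=(h-t)^+$ is a positive test function on $\mathring V$, and $h_t-h\to0$ in $H^1$ as $t\to0$. On each $m$-quotient, use the test function $q_*h_t$, for which $p_*q_*h_t=\varphi_*h_t$. Lemma 1.1 gives (1). For $h=g$ and arbitrary $e$, it gives $[q_*g_t]\ge-et$, whence the first assertion.

(2) If $\varphi$ is not proper, then $\varphi(\partial V)$ meets $\varphi(\mathring V)$ [BC, Lemma 5.2.3]. Let $v>0$ be the Green potential of a non-zero smooth measure with compact support in $\mathring V\setminus\{P\}$. Then $\langle u_0,v\rangle>0$. Since $v\le Cg$, the test function $g-tv$ is positive for small $t>0$. Now (1) and (1.3) give strict inequality.

If $\varphi$ is proper of degree greater than $m$, every $q$ is proper of degree at least $2$. So $q$ identifies $P$ with another point $z_1$ of the finite fibre $\varphi^{-1}(\varphi(P))$, and $[q_*g_t]\ge g(z_1)-2t$. The inequality is again strict.

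If $\varphi$ is proper of degree at most $m$, then $u_0=0$, and the quotient $W=\mathring V$ gives equality.

(3) For large $m$, the quotient $W=\mathring V$ contributes the stated value, by (1.3). This value tends to $\mathrm{Ex}(\varphi)$ as $m\to\infty$. The normalization of $Z(\varphi)$ is a relatively compact semianalytic subset of a curve. So it has finitely many components, and $\varphi$ has finitely many quotients in all.

It suffices to find, on each quotient with $q$ non-injective, a test function with $[h]>0$: the contribution of that quotient then tends to $-\infty$. If $W$ has no Green function, $[h]$ is unbounded above. Otherwise $\sup_h[h]$ is the value at $P$ of the non-negative superharmonic function $g_W\circ q-g$. If this value were zero, we would have $g_W\circ q=g$, and $q$ would be proper of degree one. ∎

## 2. Degree bounds on morphisms between arithmetic surfaces

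*Proof of Theorem A.* The open set $W_\sigma=\beta_\sigma(\mathring V_\sigma)$ of $Y_\sigma(\mathbb C)$ is an $m$-quotient of $\alpha_\sigma$. Choose test functions $h_\sigma$ on the $W_\sigma$. Averaging this family with its complex conjugate does not increase $\sum_\sigma J(h_\sigma)$, by convexity. We may therefore assume it conjugation-invariant.

Let $\overline B$ be obtained from $\Gamma_{\beta*}(P,g)$ by replacing its Green functions by the $h_\sigma$. Arithmetic self-intersections vary with the Green function according to the first rule in (1.1) [BC, 3.5.1]. Hence (F1) gives
$$\overline B^2=e(\beta)d+\mathrm{Ex}(\widehat\beta)+\sum_\sigma[h_\sigma],\qquad (f_*\overline B)^2=e(\alpha)d+\mathrm{Ex}(\widehat\alpha)+\sum_\sigma[f_*h_\sigma].$$
Apply (F2) and take the infimum over the $h_\sigma$. For the last assertion, let $Y$ be the normalization of $X$ in $\mathcal M(\widetilde{\mathcal V})$. ∎

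Morphisms to quasi-projective surfaces reduce to this case by compactification. In particular, the index $m$ in the arithmetic Lefschetz–Nori theorem [BC, Theorem 9.2.1] satisfies the improved form of (0.1), since it is the degree of a covering to which $\alpha$ lifts.

## 3. Optimality of $\mathrm{Ex}_m$

In this section $m\ge2$ is fixed, and $x$ is the coordinate on $\mathbb P^1$. For a map $p:W\to\mathbb P^1$, at most $m$-to-one and with a marked simple zero $R$, we put
$$J(h)=[p_*h]_x-m[h]_{x\circ p},\qquad\nu(W)=\inf_hJ(h).$$
For $\varphi$ as in §0.2.2, put $\ell(\varphi)=[g]_{x\circ\varphi}$. By (1.1),
$$\mathrm{Ex}_m(\varphi)-(m-1)\ell(\varphi)=\sup_W\nu(W),\qquad \mathrm{Ex}(\varphi)-(m-1)\ell(\varphi)=[\varphi_*g]_x-m\ell(\varphi).\tag{3.1}$$

A conjugation-invariant family $(\varphi_\sigma)$ of such maps defines a surface $\widetilde{\mathcal V}$ with formal part $\mathrm{Spf}\,\mathcal O_K[[x]]$, and $d=\sum_\sigma\ell(\varphi_\sigma)$. The map $\alpha=x$ has $e(\alpha)=1$ and $\mathrm{Ex}(\widehat\alpha)=0$. So $\mathrm{Ex}_m$ bounds the degree $m$, by Theorem A.

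### 3.1. Semicontinuity

**Lemma 3.1.** *The function $\mathrm{Ex}_m$ is semicontinuous.*

*Proof.* Let $V_j\subset\mathring V_{j+1}$ exhaust $\mathring V\setminus S$. Finite sets are polar, so $\ell(\varphi|_{V_j})\to\ell(\varphi)$. Suppose that, for infinitely many $j$, the map $\varphi|_{V_j}$ has an $m$-quotient $W_j$ with $\nu(W_j)\ge c$.

Only finitely many components of $Z(\varphi|_{V_{i+1}})$ meet $V_i\times V_i$. After a diagonal extraction, the quotient of $\mathring V_i$ induced by $W_j$ is therefore independent of $j\gg i$. The union of these quotients is an $m$-quotient $W$ of $\mathring V\setminus S$. Each test function on $W$ is a test function on $W_j$ for large $j$, so $\nu(W)\ge c$.

A small punctured disc around $s\in S$ is a finite covering of a punctured disc $\Delta^*$ of $\mathbb P^1$. Its image in $W$ is thus a component of $p^{-1}(\Delta^*)$, and is a punctured disc. Adding its centre, if it is missing, extends $q$ to $s$. The map $p$ stays at most $m$-to-one, and $\nu$ is unchanged because points have zero capacity. ∎

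### 3.2. Compact coverings

Let $f:Y\to\mathbb P^1$ have degree $m$, with $Y$ compact and $R$ a simple zero. Let $u$ be the function on $Y$ determined by
$$dd^cu=\delta_R-\tfrac1mf^*\delta_\infty,\qquad f_*u=\log|x|,$$
and put $u_R=\lim_{\to R}(u-\log|f|)$.

**Lemma 3.2.** (1) *The infimum $\nu(Y)$ is attained, and equals $m\,u_R$.*

(2) *Let $\varphi_T$ be the restriction of $f$ to $\{|f|\le T\}$, pointed by $R$. As $T\to\infty$, we have $\ell(\varphi_T)\to+\infty$ and $\mathrm{Ex}(\varphi_T)-(m-1)\ell(\varphi_T)\to\nu(Y)$.*

*Proof.* (1) The test function $h=\frac1m\log^+|f|-u$ has $f_*h=\log^+|1/x|$, and $m\,\omega(h)=f^*\omega(f_*h)$. By (1.2), it minimizes $J$. Moreover $[f_*h]_x=0$ and $[h]_f=-u_R$.

(2) For large $T$, the surface $\{|f|\le T\}$ is connected. Its equilibrium potential is
$$g_T=\tfrac1m\log T-u+H_T,$$
where $H_T$ is harmonic with boundary values $u-\frac1m\log|f|$. These are bounded uniformly in $T$. Since $f_*g_T=\log^+|T/x|$, we have $f_*H_T=0$.

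Every limit of the $H_T$ is a bounded harmonic function on $Y\setminus f^{-1}(\infty)$. It is therefore constant, and so zero. Thus $\ell(\varphi_T)=\frac1m\log T-u_R+o(1)$, while $[f_*g_T]_x=\log T$. Conclude by (3.1). ∎

The next lemma shows that an arbitrary $W$ can be completed to a compact covering with almost no loss in $\nu$.

**Lemma 3.3.** *Let $C\subset W$ be compact, connected and contain $R$, and let $c<\nu(W)$. Then a neighbourhood of $C$ embeds over $\mathbb P^1$ in a compact covering $Y$ of degree $m$ with $\nu(Y)>c$.*

*Proof.* If $W$ is compact, then $\deg p=m$, for otherwise adding constants to $h$ shows that $\nu(W)=-\infty$. In that case take $Y=W$. From now on $W$ is not compact.

*Construction.* Triangulate $\mathbb P^1$ finely, so that the critical values of $p$ on a compact neighbourhood of $C$ are vertices. A smaller neighbourhood of $C$ is then covered by *tiles*, that is, lifts of closed triangles. Let $W'$ be the union of the tiles meeting $C$.

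Take $m$ copies of each triangle. Identify some of them with the tiles of $W'$, and call the others *spare*. Over an edge, first glue the pairs of tiles of $W'$ that are adjacent in $W$. The same number $r$ of copies remains on each side; index them by $\mathbb Z/r$. Cut the edge into $rN$ equal arcs, and glue the copy $i$ to the copy $i+j$ along the $j$-th arc.

After filling in finitely many points, we obtain a covering $Y_N$ of degree $m$ that contains the interior of $W'$. It is connected. Indeed, a component missing $W'$ would consist of spare copies, and would contain one over every triangle. But $W'$ has a boundary edge, along which one of its tiles is glued to all the spare copies on the other side.

*Passage to the limit.* Suppose that $\nu(Y_N)\le c$ for infinitely many $N$. Fix a smooth test function $h_0$ supported near $R$. Let $\mathcal H$ be the direct sum of the spaces $H^1$ of all the copies; it contains every $H^1(Y_N)$.

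For $v\in\mathcal H$, let $\bar v$ be the function equal, on each copy, to the mean of the $m$ components of $v$ over the same triangle. Put
$$\mathcal J(v)=J(h_0)+2m\int(\bar v-v)\,\omega(h_0)+m\|v-\bar v\|^2.$$
By (1.2), $\mathcal J(v)=J(h_0+v)$ on $H^1(Y_N)$. Choose $v_N\in H^1(Y_N)$ with $\mathcal J(v_N)\le c$. Subtracting $\bar v_N$, we may assume that $\bar v_N=0$.

The trace maps from $\mathcal H$ to the spaces $L^2$ of the edges are compact. The indicator function of the union of the arcs with a given class $j \bmod r$ tends weakly to $1/r$. Hence every weak limit of elements of the $H^1(Y_N)$ has the following property:

$(*)$ *Adjacent tiles of $W'$ have equal traces, and over each edge the $2r$ remaining copies have a common trace.*

The sequence $(v_N)$ is bounded in $\mathcal H$. Otherwise, along a subsequence, $v_N/\|v_N\|_{\mathcal H}$ would have Dirichlet norm tending to $0$. By Rellich's theorem it would converge to a non-zero piecewise constant function satisfying $(*)$. This function would be constant, by connectedness, and of mean zero, which is absurd.

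So a weak limit $v$ exists. It satisfies $(*)$ and $\mathcal J(v)\le c$. Replace its spare components over each triangle by their average $k$. This preserves $(*)$ and does not increase $\mathcal J$.

*Return to $W$.* Let $G$ be the complement of the union of the closed triangles with no spare copy. By $(*)$, the function $k$ is locally $H^1$ on $G$. Let $O$ be the open set of points having $m$ preimages in $W$. The map $p$ is proper over $O$, and $G\cup O=\mathbb P^1$.

Choose a smooth function $\chi$ supported in $G$, with $1-\chi$ supported in $O$. Subtract $\chi k$ from all components of $v$. This leaves $\mathcal J$ unchanged, and turns the spare components into $(1-\chi)k$.

The open set $W\setminus W'$ lies over $G$. Define $v'$ on $W$ to be the new $v$ on $W'$, and $p^*((1-\chi)k)$ elsewhere. By $(*)$ it belongs to $H^1$, and its support is compact. Over almost every point, the $m$ components of $v$ are the values of $v'$ on the fibre of $p$, completed by zeros. Therefore $J(h_0+v')=\mathcal J(v)\le c$, contrary to $c<\nu(W)$. ∎

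### 3.3. Making the divisor $mR-f^*\infty$ torsion

We shall deform $(Y,f,R)$ in holomorphic families. Composing $f$ with $x\mapsto x/(1-\epsilon x)$ does not change $\nu$, and makes the poles of $f$ simple. Once they are simple, $u$ varies continuously under deformation, and so does $\nu$ by Lemma 3.2.

**Lemma 3.4.** *There are arbitrarily small deformations of $(Y,f,R)$ for which $mR-f^*\infty$ is torsion in the Jacobian.*

*Proof.* Let $\gamma$ be the genus of $Y$. After a small deformation, $f$ has $b=2\gamma-2+2m$ simple ramification points $z_j$, none of them a pole. Write $f=f(z_j)+\zeta_j^2$ near $z_j$. Let $\theta_j$ be a meromorphic form with no pole other than $z_j$, such that $\theta_j-d(1/\zeta_j)$ is holomorphic at $z_j$.

For $R'\in Y$, there is a real $1$-chain $C(R')$ with boundary $mR'-f^*\infty$ on which all holomorphic forms have integral zero. It is unique up to homology. The function
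$$\kappa_j(R')=\int_{C(R')}\theta_j$$
is well defined and real-analytic on $Y\setminus\{z_j\}$, and it is unbounded near $z_j$. Hence we may move $R$ slightly, replacing $f$ by $f-f(R)$, so that $\kappa_j(R)\neq0$ for all $j$.

For small $s\in\mathbb C^b$, move the $j$-th branch value by $s_j$. This changes $Y$ only within small discs around the $z_j$, where the new coordinate is $\sqrt{\zeta_j^2-s_j}$. Let $\omega_{i,s}$ be a basis of holomorphic forms, depending holomorphically on $s$. Representing all chains outside the discs, put
$$\Phi(s,\xi)=\Big(\int_{C(R)+\xi}\omega_{i,s}\Big)_i\in\mathbb C^\gamma,\qquad\xi\in H_1(Y,\mathbb R).$$

Let $a_{ij}=(\omega_{i,0}/d\zeta_j)(z_j)$. At $s=0$, the derivative $\partial\omega_{i,s}/\partial s_j$ is the sum of $-\frac12a_{ij}\theta_j$ and a holomorphic form. So the Jacobian matrix of $\Phi(\cdot,0)$ at $0$ is $(-\frac12a_{ij}\kappa_j(R))$. It has rank $\gamma$, because a non-zero holomorphic form has only $2\gamma-2<b$ zeros.

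As $\Phi(0,0)=0$, the equation $\Phi(s,\xi)=0$ has a small solution $s$ for every small $\xi$. Choose $\xi$ so that $C(R)+\xi$ is homologous to a rational chain, and apply Abel's theorem. ∎

### 3.4. Proof of Theorem B

Let $E\le\mathrm{Ex}$ be semicontinuous and bound the degree $m$. Put $E^0=E-(m-1)\ell$; it is also semicontinuous. Given $\varphi$, an $m$-quotient $W$ and $c<\nu(W)$, we must show that $E^0(\varphi)\ge c$.

**3.4.1. Reductions.** By semicontinuity, it suffices to prove that $E^0(\varphi|_{V'})\ge c$ for each member $V'$ of an exhaustion of $\mathring V$ minus the critical points of $\varphi$.

By Lemma 3.3, $\varphi|_{V'}$ lifts to a compact covering $Y$ with $\nu(Y)>c$. The covering is étale along the compact image of $V'$, so the lift persists under small deformations. By Lemma 3.4, we may assume that $Y$ carries a function $w$ with divisor $n(mR-f^*\infty)$, for some $n\ge1$.

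After scaling $w$, its characteristic polynomial over $\mathbb C(x)$ has the form
$$F=w^m+\sum_{j=1}^{m-1}b_j(x)w^j+x^{nm},\qquad\deg b_j\le n(m-j),\quad b_1(0)\ne0.\tag{3.2}$$

Every polynomial of this form is irreducible. Indeed its roots are $O(|x|^n)$, so a monic factor of degree $m'$ has for constant term a non-zero multiple of $x^{nm'}$. Two factors would both vanish at $(0,0)$, contradicting $b_1(0)\neq0$.

Such a polynomial $F$ thus defines a covering $Y_F$ of degree $m$, pointed by $(0,0)$. On it, $u=\frac1{nm}\log|w|$ and $w\sim-x^{nm}/b_1(0)$ at the marked point. By Lemma 3.2,
$$\nu(Y_F)=-\tfrac1n\log|b_1(0)|.\tag{3.3}$$

View $w$ as a function on $V'$. Let $S$ be the finite set where $\varphi=\infty$ or $\partial_wF(\varphi,w)=0$; it does not contain $P$. By semicontinuity again, it suffices to prove that $E^0(\varphi|_{V''})\ge c$ for each member $V''$ of an exhaustion of $\mathring V'\setminus S$.

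**3.4.2. An arithmetic covering.** Algebraic integers are dense in $\mathbb C$, and so are algebraic units. Choose $F'$ of the form (3.2), close to $F$, with algebraic integer coefficients and with $b_1'(0)$ a unit. If $F'$ is close enough, then $\nu(Y_{F'})>c$ by (3.3). Moreover, by the implicit function theorem, $F'(\varphi,w')=0$ has a holomorphic solution $w'$ near $V''$ with $w'(P)=0$.

Let $K\subset\mathbb C$ be a number field containing the coefficients of $F'$ and a primitive eighth root of unity. Denote its inclusion by $\sigma_0$. Define $\widetilde{\mathcal V}_T$, with formal part $\mathrm{Spf}\,\mathcal O_K[[x]]$, by the following maps:

- at $\sigma_0$ and $\bar\sigma_0$, the map $\varphi|_{V''}$ and its conjugate;
- at every other $\sigma$, the map $\varphi_T$ of Lemma 3.2 for the covering $Y_{\sigma(F')}$.

By Hensel's lemma, $F'$ has a root in $x\mathcal O_K[[x]]$. This root extends to all the Archimedean components, and has degree $m$ over $K(x)$.

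As $T\to\infty$, Lemma 3.2 shows that $d\to\infty$ and that $\sum_\sigma\mathrm{Ex}(x_\sigma)=(m-1)d+O(1)$. By (0.1), the degree of $\mathcal M(\widetilde{\mathcal V}_T)$ over $K(x)$ is therefore exactly $m$ for large $T$.

The hypotheses on $E$ now give, in the limit $T\to\infty$,
$$0\le2E^0(\varphi|_{V''})+\sum_{\sigma\ne\sigma_0,\bar\sigma_0}\nu(Y_{\sigma(F')}).$$
Since $b_1'(0)$ is a unit, (3.3) gives $\sum_\sigma\nu(Y_{\sigma(F')})=0$. Hence $E^0(\varphi|_{V''})\ge\nu(Y_{F'})>c$. With (3.1) and Lemma 3.1, this proves Theorem B. ∎

## 4. The field $\mathcal M(\widetilde{\mathcal V})$ outside the pseudoconcave range

We write $B=\mathcal O(\widehat{\mathcal V})$, and $\mathcal I$ for the ideal of $P$.

### 4.1. The case $d=0$

**Lemma 4.1.** *Let $x\in\mathcal M(\widetilde{\mathcal V})\setminus K$. The field $K(x)$ has a projective model $Y_0$ with the following property. If $Y$ is the normalization of $Y_0$ in a finite extension of $K(x)$ inside $\mathcal M(\widetilde{\mathcal V})$, then the map $\beta:\widetilde{\mathcal V}\dashrightarrow Y$ has $\mathrm{Ex}(\widehat\beta)=0$ or $\mathrm{Ex}(\widehat\beta)\ge\log2$.*

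*Proof.* Write $x=a/b$ with $a,b\in B$, and put $M=B\cap(Ka+Kb)$. This $\mathcal O_K$-module has rank $2$. It is finitely generated, since it embeds in $B/\mathcal I^N$ for large $N$. Take $Y_0=\mathbb P(M)$.

As $B/M$ is torsion-free, $M/\mathfrak pM$ embeds in $B/\mathfrak pB\simeq\mathbb F_{\mathfrak p}[[t]]$ for every prime $\mathfrak p$. So no vertical prime divisor of $\mathrm{Spec}\,B$ is contracted to a closed point of $Y_0$, nor therefore of $Y$. Horizontal prime divisors are not contracted either, since their residue fields have characteristic zero.

Let $\pi$ be a regular modification on which $\widehat\beta$ becomes a morphism $\beta'$, and let $P'$ be the strict transform of $P$. By [BC, §7.3.3],
$$\mathrm{Ex}(\widehat\beta)=\widehat{\deg}\,(G\cdot\pi^*P)=\widehat{\deg}\,(\pi_*G\cdot P),\qquad G=\beta'^*\beta'_*\pi^*P-e(\beta)P'.$$
Here $G$ is an effective $\mathbb Q$-divisor not containing $P'$. The surface $Y$ is regular outside closed points, so $G$ has integral multiplicities along non-contracted components. Thus $\pi_*G$ is an integral divisor, and $\mathrm{Ex}(\widehat\beta)$ is the logarithm of a positive integer. ∎

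*Proof of Theorem C (1).* We may assume that some $x\in\mathcal M(\widetilde{\mathcal V})$ is not in $K$. Finitely many meromorphic functions extend to slightly larger Riemann surfaces, and these define a pseudoconcave surface. So $\mathcal M(\widetilde{\mathcal V})$ is algebraic over $K(x)$, by [BC, Theorem 8.3.1].

Suppose that it contains an infinite strictly increasing chain of finite extensions of $K(x)$. Let $\beta_i:\widetilde{\mathcal V}\dashrightarrow Y_i$ be the corresponding maps from Lemma 4.1, and $m_i\to\infty$ the degrees of the $Y_i$ over $Y_0$. Since $d=0$, facts (F1) and (F2) show that $m_i\mathrm{Ex}(\widehat\beta_i)$ is bounded. Hence $\mathrm{Ex}(\widehat\beta_i)=0$ for large $i$.

Fix $\sigma$, and normalize the curve $\{x(z)=x(z')\}$ in $V_\sigma^+\times V_\sigma^+$. Let $Z$ be the part of the normalization lying over $V_\sigma\times V_\sigma$. It is compact and semianalytic, so it has finitely many connected components.

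The points of $Z$ near which $\beta_i(z)=\beta_i(z')$ holds identically form an open and closed subset $Z_i$ of $Z$. These subsets decrease, so they are eventually constant. When $Z_i=Z_{i+1}$, the curves $\{\beta_i(z)=\beta_i(z')\}$ and $\{\beta_{i+1}(z)=\beta_{i+1}(z')\}$ coincide near $V_\sigma\times V_\sigma$.

Fix a large $i$. For every $\sigma$, the map $Y_{i+1}\to Y_i$ is then injective on $\beta_{i+1}(U_\sigma)$, for some open neighbourhood $U_\sigma$ of $V_\sigma$. Enlarge each $V_\sigma$ slightly inside $U_\sigma$, to obtain a pseudoconcave surface. On it, $\beta_i$ and $\beta_{i+1}$ have the same ramification index and the same overflows.

By (F1), the two direct images of $(P,g)$ have the same positive self-intersection. By (F2), the map $Y_{i+1}\to Y_i$ has degree one. This is a contradiction. ∎

### 4.2. The case $d<0$

*Proof of Theorem C (2).* Enlarge the $V_\sigma$ slightly, keeping $d<0$. It suffices to construct $a$ on the interiors of the enlarged surfaces, with $\sup|a|<1$. Normalize $z$ at $P_\sigma$ as in §1.1. Below, $C$ denotes constants independent of $n$.

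By the Behnke–Stein theorem [Fo, §28], holomorphic forms on an open Riemann surface have arbitrary periods. The form $-2\partial g$ has imaginary periods. So there are holomorphic forms $\theta_n$ on $V_\sigma^+$, in a bounded subset of a finite-dimensional space, such that $-2n\partial g+\theta_n$ has periods in $2\pi i\mathbb Z$. Exponentiating its primitive gives a holomorphic function $e_{n,\sigma}$ on $\mathring V_\sigma$ with
$$e_{n,\sigma}=z^n+O(z^{n+1}),\qquad|e_{n,\sigma}|\le Ce^{-ng}\le C.$$

The module $\mathcal I^n/\mathcal I^{n+1}$ is a lattice in the conjugation-invariant part of $\bigoplus_\sigma\mathbb Cz^n$. As a Hermitian line bundle it has degree $-nd$. Put $\lambda=e^{d/[K:\mathbb Q]}<1$. The Arakelov class group of degree zero is compact, so this lattice has covering radius at most $C\lambda^n$, and contains a non-zero vector of norm at most $C\lambda^n$.

We construct $\widehat a\in B$ and $a^{\rm an}=(a_\sigma)$ order by order. At a first order $n_0$, start with such a short vector. Lift it to $\mathcal I^{n_0}$ on the formal side, and to a family $(c_\sigma e_{n_0,\sigma})$ on the analytic side.

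Suppose the two sides agree below order $n$. Their difference at order $n$ lies within $C\lambda^n$ of a lattice point. Remove it by adding an element of $\mathcal I^n$ to $\widehat a$, and a family $(c_\sigma e_{n,\sigma})$ with $|c_\sigma|\le C\lambda^n$ to $a^{\rm an}$. At each step, average this family with its conjugate.

Both series converge. They define a non-zero $a$ vanishing along $P$, with $|a|\le C\lambda^{n_0}<1$ for large $n_0$. The sums $\sum_j\epsilon_ja^j$, with $\epsilon_j\in\{0,1\}$, are $2^{\aleph_0}$ distinct regular functions. This gives the transcendence degree. ∎

## 5. Applications: holonomy bounds and Pólya's theorem

### 5.1. Proof of Theorem D

Let $U_\rho$ be the logarithmic potential of $\rho$. Then $h=U_\rho-\log|z|$ is a positive test function supported in $\overline{\mathbb D}$, and $\varphi_*h=U_{\varphi_*\rho}-\log|x|$. In particular $U_{\varphi_*\rho}$ is continuous, and
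$$[h]_z=I(\rho),\qquad[\varphi_*h]_x=I(\varphi_*\rho).$$
So the case without denominators follows from Theorem A and Proposition 1.2 (1). In general we use a determinant, with the denominator estimate of [CDT2].

Let $D\to\infty$ and $N=mD$. The span of the series $x^kf_i$, for $0\le k<D$, has $N$ vanishing orders $n_1<\dots<n_N$. The theorem of Chudnovsky and Osgood [CDT2, Theorem 3.2.13] gives $n_N\le N+o(D)$. Hence $n_l=l+o(D)$, uniformly in $l$.

Let $\Delta\ne0$ be the determinant of the coefficients of the $x^{n_l}$ in these series. Its denominator divides $\prod_j\prod_{l>u_jD}\mathrm{lcm}(1,\dots,\lfloor b_jn_l\rfloor)$. The prime number theorem yields
$$\log|\Delta|\ge-\tau N^2/2-o(N^2).\tag{5.1}$$

Choose $v$ holomorphic near $\overline{\mathbb D}$, with $v(0)=1$, such that all the $v\cdot(f_i\circ\varphi)$ are holomorphic. Put
$$\Psi(z_1,\dots,z_N)=\det\big(v(z_l)\,\varphi(z_l)^kf_i(\varphi(z_l))\big).$$
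The quotient of $\Psi$ by the Vandermonde determinant is holomorphic. Its lowest monomial in the lexicographic order has exponents $n_l-l+1$, of sum $o(N^2)$, and coefficient $\pm\Delta\varphi'(0)^{\sum n_l}$. Apply the Jensen property to this quotient, one variable at a time. We get
$$\int\log|\Psi|\,d\rho^{\otimes N}\ge\log|\Delta|+\tfrac{N^2}2\big(\log|\varphi'(0)|+I(\rho)\big)-o(N^2).\tag{5.2}$$

Write $\eta=\varphi_*\rho$. Uniformly for $x_1,\dots,x_D\in\varphi(\overline{\mathbb D})$, we have
$$\sum_{i<j}\log|x_i-x_j|\le D\sum_iU_\eta(x_i)-\tfrac{D^2}2I(\eta)+o(D^2).$$
To see this, spread the $x_i$ over small circles to obtain a probability measure $\eta'$, and use $I(\eta'-\eta)\le0$ and the continuity of $U_\eta$.

Laplace expansion writes $\Psi$ as a sum of at most $m^N$ terms. Each is a product of $m$ Vandermonde determinants, in complementary sets of $D$ values $\varphi(z_l)$, and of a factor of size $e^{O(N)}$. Therefore
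$$\log|\Psi|\le D\sum_lU_\eta(\varphi(z_l))-\tfrac{mD^2}2I(\eta)+o(D^2).$$
The integral of the right-hand side is $\frac{mD^2}2I(\eta)+o(D^2)$. Comparison with (5.1) and (5.2) proves the theorem. ∎

### 5.2. Rotation-invariant measures

Put $\widehat T(r)=\iint\log|\varphi(z)-\varphi(rz')|\,d\mu(z)\,d\mu(z')$. Given $0<r_0<\dots<r_l=1$, let $\alpha_k$ be the slope of $\widehat T$, as a function of $\log r$, between $r_{k-1}$ and $r_k$. Assume that $\alpha_l\le m$.

Let $\rho$ be the rotation-invariant probability measure on the circles $|z|=r_k$ that gives mass $\alpha_k/m$ to the disc $|z|\le r_{k-1}$. Expanding the energies and using $I(\varphi_*(\rho-\mu))\le0$, we find
$$I(\varphi_*\rho)-mI(\rho)\le\widehat T(1)-\frac1m\sum_k\alpha_k^2\log\frac{r_k}{r_{k-1}}.$$
Thus Theorem D contains the convexity bound of [CDT2, Theorem 7.1.6] for the denominator types considered here.

### 5.3. Proof of Corollary E

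The map $s=e^{t/k}$ sends the strip onto the sector $\Sigma=\{|\arg s|<\pi-\pi/k\}$. Consider $\varphi_\sigma(s)=a_\sigma(s^k-1)$ and
$$h(s)=\log\max_{\zeta^k=1}|\zeta s-1|-\log|s-1|.$$
This is a positive test function for $s=1$ on $\mathbb P^1$, and $\{h>0\}=\Sigma$. The measure $\omega(h)$ is invariant under the $k$-th roots of unity. By (1.2), $h$ therefore minimizes $J$ for the covering $\varphi_\sigma$ of degree $k$.

In Lemma 3.2 we have $u=\log|s-1|+\frac1k\log|a_\sigma|$, so
$$[\varphi_{\sigma*}h]_x-k[h]_{\varphi_\sigma}=-(k-1)\log|a_\sigma|-k\log k.\tag{5.3}$$
The hypothesis says that the sum of (5.3) over $\sigma$ is negative. With Lemma 1.1, this gives
$$\sum_\sigma[h]_{\varphi_\sigma}\le\sum_\sigma[\varphi_{\sigma*}h]_x<k\sum_\sigma[h]_{\varphi_\sigma}.$$
In particular the left-hand sum is positive.

These relations persist for $h_\epsilon=(h-\epsilon)^+$ with $\epsilon$ small. Choose a conjugation-invariant surface with boundary $V\subset\Sigma$ containing the support of $h_\epsilon$. The maps $\varphi_\sigma|_V$ define a surface $\widetilde{\mathcal V}$, with $d\ge\sum_\sigma[h_\epsilon]_{\varphi_\sigma}>0$ by (1.3), and $y\in\mathcal M(\widetilde{\mathcal V})$. By Theorem A and Proposition 1.2 (1), the degree $m$ of this field over $K(x)$ satisfies
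$$m\sum_\sigma[h_\epsilon]_{\varphi_\sigma}\le\sum_\sigma[\varphi_{\sigma*}h_\epsilon]_x .$$
Hence $m<k$.

For prime $k$, take $K=\mathbb Q(\zeta_k)$ and
$$y=\big(1+(1-\zeta_k)^kx\big)^{1/k},\qquad a_\sigma=\sigma(1-\zeta_k)^{-k}.$$
The coefficients of $y$ are integral, because $v_k(n!)\le n/(k-1)$. This series has degree $k$, and $\prod_\sigma|a_\sigma|=k^{-k}$, which is the case of equality. ∎

Finally, let $k\ge3$. The map $\varphi_\sigma$ is at most $(k-1)$-to-one on $\Sigma$. So (1.2) gives $J(h')\ge J(h)+\|h'-h\|^2$ for every test function $h'$ supported in $\Sigma$.

Identify $(\Sigma,1)$ with the pointed unit disc. The rotation-invariant test functions then form a closed set. This set does not contain $h$, since the restriction of $\omega(h)$ to $\Sigma$ is a non-zero measure carried by $k-2$ rays. Rotation-invariant measures for this uniformization therefore miss the constant of Corollary E by a definite factor.
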